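# Output-Feedback Control of the Two-Phase Stefan System from a Single Boundary Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper solves the setpoint regulation problem for the one-dimensional two-phase Stefan system when only the temperature at the heated boundary is measured. The interface is not observed, and the controller has no information about the solid phase. All equilibria give the same reading and supplied heat cannot be withdrawn, so the interface must be located with a finite and unknown budget of heat. We show that no finite-dimensional linear time-invariant controller can do this. We then design a nonlinear law in which the heat flux is the square root of a filtered output error. Given a positive lower bound for the initial energy deficit, it keeps the physical model valid and gives Lyapunov stability and exponential convergence in the $L_2$ norm. The result covers every initial state below the setpoint energy that the known full-state design admits. A scalar version, which needs the exact value of no material parameter except the liquid conductivity, converges algebraically. Robustness to sensor noise and to nonplanar interfaces is also proved.

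## 1. Introduction

In casting, thermal energy storage, cryosurgery and additive manufacturing, the quantity to be regulated is the position of a liquid-solid interface. The standard model is the Stefan problem, in which two heat equations are coupled through a free boundary. The interface lies inside the material and is difficult to measure. The temperature of the heated surface is easy to measure.

Most control results for this model assume that the state is known. They include motion planning [1], optimal control [2], local controllability [3], and feedback designs based on enthalpy [4], geometric control [5] and backstepping [6, 7]. For the two-phase problem, Koga and Krstic [8] proved global exponential stability under an energy-shaping law acting on one boundary. That law uses both temperature profiles and the interface position.

The backstepping observers and output-feedback laws of [6, 9, 10] dispense with the profile but measure the interface. Petrus, Bentsman and Thomas [4] proposed an output-feedback algorithm and supported it by simulation. Petrus et al. [11] later used boundary temperature sensing to track a reference solidification trajectory of the one-phase model. The tutorial [12] identifies estimation from a single boundary temperature as the most difficult sensing configuration and reports no rigorous result for it. To our knowledge, regulation to a setpoint from this measurement has been open even with one phase.

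A setpoint poses a particular difficulty. At rest, the sensor reads the melting temperature wherever the interface is. The interface becomes visible only while heat flows, and any excess heat moves it permanently beyond the target. Persistent excitation is therefore excluded. This is a conflict between probing and regulation in the sense of Feldbaum's dual control [13].

In this paper we resolve the conflict for the model of [8]. The measured temperature is compared with the temperature that the same input would produce if the interface were already at the setpoint. We prove that the difference is comparable to the *product* of the heat flux and the remaining energy deficit. The upper bound holds at all times, however large the unknown initial temperatures are, and it prevents overheating. The lower bound holds up to a decaying error, and it prevents the controller from stopping early. The use of the energy deficit comes from [4, 8], and the invariant set in Lemma 4 is modeled on the barrier functions of [14]. The control law and the two bounds are the new elements.

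Section 2 describes the model and the obstruction to linear designs. Section 3 gives the controller and proves that the model remains valid. Section 4 contains the main theorem. Section 5 treats unknown parameters, noise and nonplanar interfaces, and Section 6 concludes.

## 2. Problem Statement

### 2.1 Two-phase Stefan problem with one sensor

The liquid occupies $(0,s(t))$ and the solid occupies $(s(t),L)$. Their temperatures satisfy

$$\partial_tT_{\rm l}=\alpha_{\rm l}\partial_x^2T_{\rm l}\quad(0<x<s),\qquad \partial_tT_{\rm s}=\alpha_{\rm s}\partial_x^2T_{\rm s}\quad(s<x<L),\tag{1}$$

$$-k_{\rm l}\partial_xT_{\rm l}(0,t)=q_{\rm c}(t),\qquad \partial_xT_{\rm s}(L,t)=0,\qquad T_{\rm l}(s,t)=T_{\rm s}(s,t)=T_{\rm m},\tag{2}$$

$$\gamma\dot s=-k_{\rm l}\partial_xT_{\rm l}(s,t)+k_{\rm s}\partial_xT_{\rm s}(s,t).\tag{3}$$

Here $\alpha_i$ are the diffusivities, $k_i$ the conductivities, $\gamma$ the latent heat per unit volume, and $T_{\rm m}$ the melting temperature. The input is $q_{\rm c}\ge0$. The only measurement is

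$$Y(t)=T_{\rm l}(0,t)-T_{\rm m}.\tag{4}$$

The objective is to bring $s$ to a setpoint $s_{\rm r}$ and both temperatures to $T_{\rm m}$.

### 2.2 Conditions for the validity of the model

The equations are physically meaningful as long as

$$T_{\rm l}\ge T_{\rm m},\qquad T_{\rm s}\le T_{\rm m},\qquad 0<s(t)<L.\tag{5}$$

Define the liquid energy, the total energy and the setpoint energy by

$$E_{\rm l}=\gamma s+\frac{k_{\rm l}}{\alpha_{\rm l}}\int_0^s(T_{\rm l}-T_{\rm m})\,dx,\qquad E=E_{\rm l}+\frac{k_{\rm s}}{\alpha_{\rm s}}\int_s^L(T_{\rm s}-T_{\rm m})\,dx,\qquad E_{\rm r}=\gamma s_{\rm r}.\tag{6}$$

Then $\dot E=q_{\rm c}$. We make the same hypotheses on the plant as [8].

**Assumption 1.** We have $s_0:=s(0)\in(0,L)$. The initial temperatures are piecewise continuous, satisfy (5), and differ from $T_{\rm m}$ by at most a constant times $|x-s_0|$.

**Assumption 2.** $0<E(0)<E_{\rm r}<\gamma L$.

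**Lemma 1** (Cannon and Primicerio [15]; see [8, Lemma 1]). *Let Assumption 1 hold, and let $q_{\rm c}\ge0$ be piecewise continuous with $0<E(0)+\int_0^tq_{\rm c}<\gamma L$ for all $t\ge0$. Then (1)–(3) has a unique classical solution for all time, and it satisfies (5).*

We apply the lemma on a finite interval by continuing the input by zero. Our inputs are continuous on the intervals considered. Hence, for $t>0$, the interface is $C^1$ and the temperature gradients are continuous up to the lateral boundaries.

### 2.3 Scaled variables and basic estimates

The design and the theorems are stated in physical units. In the proofs, length is measured in units of $s_{\rm r}$ and time in units of $s_{\rm r}^2/\alpha_{\rm l}$. Put

$$u=\frac{k_{\rm l}(T_{\rm l}-T_{\rm m})}{\alpha_{\rm l}\gamma},\quad v=\frac{k_{\rm s}(T_{\rm s}-T_{\rm m})}{\alpha_{\rm l}\gamma},\quad q=\frac{s_{\rm r}q_{\rm c}}{\alpha_{\rm l}\gamma},\quad \alpha=\frac{\alpha_{\rm s}}{\alpha_{\rm l}},\quad \Lambda=\frac L{s_{\rm r}}.$$

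The setpoint is now $1$, and the system reads

$$\begin{aligned}&u_t=u_{xx},&&-u_x(0,t)=q,&&u(s,t)=0,\\&v_t=\alpha v_{xx},&&v_x(\Lambda,t)=0,&&v(s,t)=0,\\&\dot s=-u_x(s,t)+v_x(s,t),&&y=u(0,t).\end{aligned}\tag{7}$$

Let $H=\int_0^su\,dx\ge0$ and $C=-\alpha^{-1}\int_s^\Lambda v\,dx\ge0$. Define the deficits $g=1-E/E_{\rm r}$ and $g_{\rm l}=1-E_{\rm l}/E_{\rm r}$. Since $v\le0$ implies $v_x(s,t)\le0$,

$$1-s=g_{\rm l}+H=g+H-C,\qquad \dot g=-q,\qquad \dot g_{\rm l}=-q-v_x(s,t)\ge-q.\tag{8}$$

Write $\|\cdot\|$ for the $L_2$ norm over the relevant phase. The energy identity and Poincaré's inequality give

$$\|v(t)\|\le\|v(0)\|e^{-\lambda t},\qquad C(t)\le C_0e^{-\lambda t},\qquad \lambda:=\frac{\pi^2\alpha}{4\Lambda^2},\tag{9}$$

with $C_0=\alpha^{-1}\sqrt\Lambda\,\|v(0)\|$. In the liquid, $\frac d{dt}\|u\|^2=-2\|u_x\|^2+2qy$ and $y\le\sqrt s\,\|u_x\|$. Therefore

$$\frac d{dt}\|u\|^2\le-\frac{\pi^2}{4s^2}\|u\|^2+sq^2.\tag{10}$$

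Finally, comparison with the solution $(\Lambda-x)^2/(2\Lambda)+t/\Lambda$ of the heat equation yields

$$0\le u(x,t)\le\sup u(\cdot,0)+\Big(\frac\Lambda2+\frac t\Lambda\Big)\sup_{[0,t]}q.\tag{11}$$

### 2.4 An obstruction to linear designs

If $v\equiv0$, then (7) gives the classical moment identity

$$\dot J=y,\qquad J:=\tfrac12s^2+\int_0^sxu\,dx.\tag{12}$$

**Proposition 1.** *Fix a finite-dimensional linear time-invariant controller from $y$ to $q$, together with its initial state. Start the plant at the melting temperature. There are at most two positions $s_0\in(0,1)$ for which the closed loop satisfies $q\ge0$ and (5) and converges to the setpoint in $L_2$.*

*Proof.* For such an $s_0$, (8) and (12) give $\int_0^\infty q=1-s_0$ and $\int_0^\infty y=(1-s_0^2)/2$. Both integrands are nonnegative, so their Laplace transforms $\tilde q,\tilde y$ are analytic for $\operatorname{Re}\zeta>0$ and continuous at $\zeta=0$. They satisfy $P\tilde q-N\tilde y=F$, where $P\not\equiv0$, $N$ and $F$ are polynomials independent of $s_0$.

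Divide by the highest power of $\zeta$ that divides both $P$ and $N$, and let $\zeta\downarrow0$. We obtain

$$P_0(1-s_0)-\tfrac12N_0(1-s_0^2)=F_0,$$

with $(P_0,N_0)\ne(0,0)$ and $F_0$ independent of $s_0$. This equation has at most two roots. ∎

A nonlinear copy of the plant with boundary output injection meets a similar obstruction. If a copy of the one-phase system is driven by the flux $q+\kappa(y-\hat y)$, then $(g-\hat g)+\kappa(\hat J-J)$ is conserved. Along a bounded trajectory, its error cannot tend to zero unless this quantity vanishes initially.

## 3. Output Feedback Control for the Two-Phase Stefan Problem

### 3.1 Control design

The controller contains a linear heat equation on the *fixed* interval $(0,s_{\rm r})$:

$$\partial_t\bar T=\alpha_{\rm l}\partial_x^2\bar T,\qquad -k_{\rm l}\partial_x\bar T(0,t)=q_{\rm c}(t),\qquad \bar T(s_{\rm r},t)=\bar T(x,0)=T_{\rm m}.\tag{13}$$

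Let $\bar Y=\bar T(0,t)-T_{\rm m}$ and $\operatorname{sat}z=\max\{-1,\min\{1,z\}\}$. The control law is

$$\boxed{\ \dot q_{\rm c}=c\,q_{\rm c}\operatorname{sat}\!\left(\frac{c\,\hat\gamma\,k_{\rm l}\,(\bar Y-Y)}{8\,q_{\rm c}^2}-1\right).\ }\tag{14}$$

**Assumption 3.** The design parameters satisfy

$$0<c\le\frac{\alpha_{\rm l}}{4s_{\rm r}^2},\qquad 0<\hat\gamma\le\gamma,\qquad 0<q_{\rm c}(0)<\frac c2\big(E_{\rm r}-E(0)\big).$$

The designer thus needs $k_{\rm l}$, $\alpha_{\rm l}$, and positive lower bounds for the latent heat and the initial deficit. The quantities $L$, $k_{\rm s}$, $\alpha_{\rm s}$ and the initial state are otherwise unknown.

The motivation for (14) is that a slowly varying flux gives $k_{\rm l}(\bar Y-Y)\approx q_{\rm c}(s_{\rm r}-s)$. A flux proportional to $s_{\rm r}-s$ should then be proportional to $(\bar Y-Y)^{1/2}$. Indeed, when the saturation is inactive, (14) is the linear filter

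$$\frac d{dt}q_{\rm c}^2=-2c\,q_{\rm c}^2+\tfrac14c^2\hat\gamma k_{\rm l}(\bar Y-Y).$$

When $\bar Y\le Y$, the flux decays like $e^{-ct}$, as it does in [8].

Let $\bar u=k_{\rm l}(\bar T-T_{\rm m})/(\alpha_{\rm l}\gamma)$, $\bar y=\bar u(0,t)$ and $\varepsilon=\bar y-y$. To cover Section 5 as well, we study the scaled family

$$\dot q=\mu(t)\,q\operatorname{sat}\!\left(\frac{\theta\mu(t)\hat\varepsilon}{q^2}-1\right),\qquad q(0)>0,\tag{15}$$

where $\theta>0$ is constant and $\mu\in C^1$ satisfies

$$0<\mu\le\tfrac14,\qquad \dot\mu\le0,\qquad 8\theta\le1+2\dot\mu/\mu^2.\tag{16}$$

The law (14) is the case $\hat\varepsilon=\varepsilon$, $\mu=cs_{\rm r}^2/\alpha_{\rm l}$, $\theta=\hat\gamma/(8\gamma)$. Every solution of (15) satisfies $q>0$ and $|\dot q|\le\mu q\le q/4$.

### 3.2 Well-posedness of the closed loop

**Lemma 2.** *Let Assumptions 1 and 2 hold. Let $\hat\varepsilon$ be an affine function of $(q,\bar y,y)$ with coefficients continuous in $t$. Then the closed loop has a unique classical solution on a maximal interval $[0,t^*)$. If $t^*<\infty$, then $E(t)\to\gamma L$ as $t\to t^*$.*

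*Proof.* We first show that $y$ depends Lipschitz continuously on $q$. Let $q_1,q_2$ be continuous inputs on $[0,t_1]$ admitted by Lemma 1, with the same initial state. Put $D=\sup|q_1-q_2|$.

By (11), $u_i\le K$, where $K$ depends only on the data, $t_1$ and a bound for the inputs. Since $(1+K)s_i\ge s_i+H_i\ge E(0)/E_{\rm r}$, both interfaces stay above some $s_*>0$.

Set $(e_i,\Theta_i)=(1+u_i,u_i)$ in the liquid and $(e_i,\Theta_i)=(v_i/\alpha,v_i)$ in the solid. Then $\Theta_i$ is the same nondecreasing function of $e_i$ for $i=1,2$. By (7), the function $Z=\int_x^\Lambda(e_1-e_2)\,dx'$ satisfies

$$Z_t=-(\Theta_1-\Theta_2)_x,\qquad |Z(0,t)|\le t_1D,\qquad Z(\Lambda,t)=Z(x,0)=0.$$

Integration by parts gives

$$\frac12\frac d{dt}\int_0^\Lambda(Z-t_1D)_+^2\,dx=-\int_{\{Z>t_1D\}}(\Theta_1-\Theta_2)(e_1-e_2)\,dx\le0.$$

The same holds for $-Z$, so $|Z|\le t_1D$.

On $(0,s_*)$, the function $W=Z-Z(0,t)=-\int_0^x(u_1-u_2)\,dx'$ solves $W_t-W_{xx}=q_2-q_1$. It vanishes at $x=0$ and at $t=0$, and $|W(s_*,t)|\le2t_1D$. Compare it with $\pm D(\frac12+2t_1/s_*^2)\,x(2s_*-x)$ and differentiate at $x=0$. The result is

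$$|y_1-y_2|\le(s_*+4t_1/s_*)\,D.\tag{17}$$

The maximum principle also gives $|\bar y_1-\bar y_2|\le D$.

Now suppose that $q$ has been constructed up to a time $t'\ge0$ with $E(t')<\gamma L$. Consider its continuous extensions to $[t',t'+\Delta]$ with values between $q(t')e^{-\Delta/4}$ and $q(t')e^{\Delta/4}$. For small $\Delta$, Lemma 1 applies to all of them. The map

$$q\mapsto q(t')\exp\int_{t'}^t\mu\operatorname{sat}(\theta\mu\hat\varepsilon/q^2-1)\,dt''$$

preserves this set, and by (17) it is a contraction for small $\Delta$. This proves local existence and uniqueness. If $t^*<\infty$, then $q$ has a positive limit at $t^*$, and the construction continues unless $E(t^*)=\gamma L$. ∎

### 3.3 An upper bound for the output error

Let $A=1/\cos\frac12$, so that $A<1.14$ and $A^3<2$. If $\dot q\ge-q/4$, then $2Aq\sin\frac{1-x}2$ is a supersolution of the scaled problem (13). Hence

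$$0\le\bar u(x,t)\le Aq(t)(1-x),\qquad 0\le x\le1.\tag{18}$$

The gap $1-s$ can greatly exceed the deficit, because of heat stored in the liquid. The next lemma shows that this hidden heat cannot mislead the controller.

**Lemma 3.** *Let $G$ be either $g$ or $g_{\rm l}$. Suppose that $0<q\le G/8$ and $\dot q\ge-q/4$ on $[0,t_1]$. Then $\varepsilon\le2qG$ on $(0,t_1]$.*

*Proof.* By (8), $\dot G\ge-q$ and $1-s\le G+H$. On $0\le x\le\min\{s(t),1\}$ define

$$\psi=\cos\frac x2\int_0^xu\,dx',\qquad B(x)=2-\frac x4-\frac{x^2}2,\qquad w=\bar u-u-A^2q\psi-qGB.$$

Note that $\frac54\le B\le2$. We prove that $w<0$, which at $x=0$ is the assertion.

*Interior.* Since $\partial_t\int_0^xu\,dx'=u_x+q$,

$$\psi_t-\psi_{xx}=\tfrac14\psi+q\cos\tfrac x2+u\sin\tfrac x2\ge\tfrac14\psi.$$

Thus $(\partial_t-\partial_x^2)(q\psi)\ge(\dot q+q/4)\psi\ge0$. Moreover $\frac d{dt}(qG)\ge-\frac14qG-q^2\ge-\frac38qG$, so

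$$(\partial_t-\partial_x^2)(qGB)\ge qG\big(1-\tfrac38B\big)>0.$$

Therefore $w_t-w_{xx}<0$.

*Right boundary.* If $s\ge1$, then $w(1,t)<0$ because $\bar u(1,t)=0$. If $s<1$, then $\psi(s,t)\ge H/A$, and (18) gives

$$w(s,t)\le Aq(G+H)-AqH-\tfrac54qG<0.$$

*Initial time.* We have $w\le\bar u-\frac54qG$, and $\bar u\to0$ uniformly as $t\downarrow0$. So $w<0$ for small $t$.

Suppose now that $w$ reaches zero for the first time at some point. This point is not on the right boundary. It is not interior either, since there we would have $w_t\ge0\ge w_{xx}$. It is therefore at $x=0$, where necessarily $w_x\le0$. But $w(0,t)=0$ implies $y\le\bar y\le Aq$, and so

$$w_x(0,t)=\tfrac14qG-A^2qy\ge q\big(\tfrac14G-A^3q\big)>0.$$

This is a contradiction. ∎

### 3.4 Model validity in closed loop

**Lemma 4.** *Let $q$ solve (15) under (16), with $\hat\varepsilon\le\varepsilon$. Let $G$ be $g$ or $g_{\rm l}$. If $q(0)<\mu(0)G(0)/2$, then $q<\mu G/2$ as long as the solution exists.*

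*Proof.* Put $h=\mu G/2-q$. While $h>0$ we have $0<q<G/8$, so Lemma 3 applies. Since $\operatorname{sat}(z-1)\le z_+-1$,

$$\dot q\le-\mu q+2\theta\mu^2G.$$

Using $\dot G\ge-q$ and (16), we obtain

$$\dot h\ge\frac{\dot\mu G}2+\frac{\mu q}2-2\theta\mu^2G=-\frac\mu2h+\frac{\mu^2G}4\Big(1+\frac{2\dot\mu}{\mu^2}-8\theta\Big)\ge-\frac\mu2h.$$

Hence $h$ cannot reach zero. ∎

Assumption 3 is the initial inequality for $G=g$. It follows that $E(t)<E_{\rm r}<\gamma L$. By Lemmas 1 and 2, the closed-loop solution is global and satisfies (5). If the initial inequality holds for $G=g_{\rm l}$, then (8) also gives $s<1$.

## 4. Stability Analysis

As in [8], the distance to the setpoint is measured by

$$\Psi(t)=\int_0^{s}(T_{\rm l}-T_{\rm m})^2dx+\int_{s}^L(T_{\rm s}-T_{\rm m})^2dx+(s-s_{\rm r})^2.\tag{19}$$

**Theorem 1.** *Under Assumptions 1–3, the plant (1)–(4) with the output feedback (13)–(14) has a unique classical solution for all $t\ge0$, and the following statements hold.*

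1. *The conditions (5) are maintained, and $0<q_{\rm c}(t)<\frac c2(E_{\rm r}-E(t))$.*
2. *For all $t\ge0$,*
$$\Psi(t)\le M_0\Psi(0),\qquad \Psi(t)\le Me^{-dt},\qquad d=\min\Big\{\frac{\hat\gamma c}{32\gamma},\ \frac{\pi^2\alpha_{\rm s}}{8L^2}\Big\}.\tag{20}$$
*The constant $M_0$ depends only on the plant parameters and $s_{\rm r}$. The constant $M$ depends also on $c$, $\hat\gamma$, $q_{\rm c}(0)$ and a bound for the initial temperatures.*
3. *If in addition $q_{\rm c}(0)<\frac c2(E_{\rm r}-E_{\rm l}(0))$, there is no overshoot: $s(t)<s_{\rm r}$ for all $t\ge0$.*

A single controller therefore serves all initial states with $0<E(0)<E_{\rm r}-2q_{\rm c}(0)/c$. The liquid may be arbitrarily hot, the solid arbitrarily cold, and the interface may start on either side of the setpoint. As $q_{\rm c}(0)\downarrow0$, these sets exhaust the states admitted by [8, Theorem 1]. The one-phase problem is the special case $T_{\rm s}\equiv T_{\rm m}$. Unlike the constant in the full-state estimate of [8], $M$ is not claimed to be proportional to $\Psi(0)$.

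Statements 1 and 3 were proved in Section 3.4. The rest of this section proves statement 2.

### 4.1 A lower bound for the output error

**Lemma 5.** *Suppose that $q>0$, $|\dot q|\le q/4$ and $g>0$ for all $t\ge0$. Let $0<\beta\le\min\{\frac14,\lambda\}$. There are $t_0$ and $M_1$ such that, for $t\ge t_0$,*

$$s(t)\le\tfrac32,\qquad \varepsilon(t)\ge q(t)\big(\tfrac23g(t)-M_1e^{-\beta t}\big).\tag{21}$$

*They depend only on the plant parameters, $q(0)$ and a bound for the initial temperatures.*

*Proof.* Choose $t_0\ge1$ with $C_0e^{-\lambda t_0}\le\frac12$. By (8) and (9), $s\le1+C\le\frac32$ for $t\ge t_0$.

Let $a=1/\cosh\frac12$. Since $\dot q\le q/4$, the function

$$2aq(t)\sinh\frac{1-x}2-q(0)e^{-\pi^2t/4}\cos\frac{\pi x}2$$

is a subsolution of the scaled problem (13). It is nonpositive at $t=0$ because $2a\sinh\frac{1-x}2\le1-x\le\cos\frac{\pi x}2$. As $q(0)\le q(t)e^{t/4}$, we get

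$$\bar u(x,t)\ge q(t)\big(a(1-x)-e^{-2t}\big),\qquad0\le x\le1.$$

Extend $\bar u$ to $[0,2]$ by odd reflection about $x=1$. The extension solves the heat equation, and (18) gives $\bar u\ge Aq(1-x)$ on $[1,2]$. We have $1-s\ge g-C$ and $a<A$. On either side of the setpoint it follows that

$$\bar u(s,t)\ge q\big(ag-AC-e^{-2t}\big),\qquad t\ge t_0.$$

For $t\ge t_0$ and $0\le x\le s(t)$ define

$$z=\bar u-u-\tfrac23\,qg\cosh\tfrac x2+M_1\,qe^{-\beta t}\cos\tfrac{3x}4.$$

Here $\cos\frac{3x}4\ge\cos\frac98>0$. Since

$$\tfrac d{dt}(qg)\le\tfrac14qg,\qquad \tfrac d{dt}(qe^{-\beta t})\ge-\tfrac12qe^{-\beta t},\qquad \tfrac9{16}>\tfrac12,$$

we have $z_t-z_{xx}\ge0$. Also $z_x(0,t)=0$.

At $x=s(t)$ we use $\frac23\cosh\frac34<0.87<a$ and (9). They give $z\ge0$ whenever $M_1\cos\frac98\ge AC_0+1$. Enlarge $M_1$ so that $z(\cdot,t_0)\ge0$. By (11), (18) and $q(0)e^{-t/4}\le q(t)\le q(0)e^{t/4}$, this can be done with the stated dependence.

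The maximum principle now gives $z\ge0$. At $x=0$ this is (21). ∎

### 4.2 Decay of the energy deficit

Let $\tau(t)=\int_0^t\mu\,dt'$.

**Lemma 6.** *Let $q$ solve (15) under (16), and let $g>0$ for all $t\ge0$. Suppose that $\hat\varepsilon\ge q(\frac23g-\rho)$ for $t\ge t_0$, where $\rho(t)>0$ is nonincreasing. Then, for $t\ge t_1\ge t_0$,*

$$g(t)\le\max\Big\{6\rho(t_1),\ K\exp\big(-\tfrac\theta4[\tau(t)-2\tau(t_1)]\big)\Big\},\tag{22}$$

*where $K$ depends only on $\theta$, $\mu(0)$ and $q(0)$.*

*Proof.* Suppose that $g(t)>6\rho(t_1)$. Since $g$ decreases, $\hat\varepsilon\ge qg/2$ throughout $[t_1,t]$. Put

$$R=\frac{4q}{\theta\mu g}.$$

The product $\mu g$ is nonincreasing. Hence $\dot R\ge-\mu R$ at all times, and $R(t_1)\ge R(0)e^{-\tau(t_1)}$.

On $[t_1,t]$ we have $\theta\mu\hat\varepsilon/q^2\ge2/R$. Whenever $R\le1$, the law (15) therefore gives $\dot q=\mu q$ and $\dot R\ge\mu R$. Consequently

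$$R(t')\ge\min\big\{1,\ R(0)e^{\tau(t')-2\tau(t_1)}\big\},\qquad t_1\le t'\le t.$$

Thus $R\ge1$ once $\tau(t')\ge\tau_*:=2\tau(t_1)+\log_+(1/R(0))$. From then on, $\dot g=-q\le-\frac\theta4\mu g$. It follows that

$$g(t)\le g(0)e^{-\theta(\tau(t)-\tau_*)/4},$$

and this inequality is trivial if $\tau(t)<\tau_*$. Since $g(0)<1$ and $R(0)\ge4q(0)/(\theta\mu(0))$, we obtain (22). ∎

### 4.3 Stability of the liquid-interface-solid system

In scaled variables, $\Psi$ is equivalent to $\|u\|^2+\|v\|^2+(s-1)^2$. By Lemma 4, $q<g/8$, and so $\int_0^\infty q^2\le g(0)^2/8$. Hence (10) gives

$$\|u(t)\|^2\le\|u(0)\|^2+\Lambda g(0)^2/8.$$

By (8), we also have

$$|1-s|\le g+H+C,\qquad g(t)\le g(0)\le|1-s(0)|+C(0).$$

Together with (9) and the Cauchy–Schwarz inequality, these bounds prove the first estimate in (20).

For the second estimate, apply Lemmas 5 and 6 with $\beta=\min\{\frac14,\lambda\}$, $\rho=M_1e^{-\beta t}$ and $t_1=t/4$. For $t\ge4t_0$,

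$$g(t)\le\max\big\{6M_1e^{-\beta t/4},\ Ke^{-\theta\mu t/8}\big\}.$$

As $\theta\mu/8\le1/256$, both $g$ and $q$ are $O(e^{-\nu t})$, where $\nu=\min\{\theta\mu/8,\lambda/4\}$.

For $t\ge t_0$ we have $s\le\frac32$, so (10) implies

$$\frac d{dt}\|u\|^2\le-\|u\|^2+\tfrac32q^2.$$

Since $2\nu<1$, this gives $\|u\|=O(e^{-\nu t})$. By (9) and (8), the same bound holds for $\|v\|$ and $|1-s|$. In physical time, $2\nu$ is the constant $d$ in (20). Theorem 1 is proved. ∎

## 5. Robustness to Uncertainties

### 5.1 Unknown physical parameters

The filter (13) requires the liquid diffusivity. It can be removed if the gains decrease slowly. Fix $p\in(0,1)$, let $\sigma(t)=(1+ct/4)^{-p}$, and consider the scalar controller

$$\dot q_{\rm c}=c\sigma q_{\rm c}\operatorname{sat}\!\left(\frac{c\sigma\hat\gamma\,[(1-\sigma)s_{\rm r}q_{\rm c}-k_{\rm l}Y]}{16\,q_{\rm c}^2}-1\right).\tag{23}$$

The only material parameter in (23) is $k_{\rm l}$. To satisfy Assumption 3, lower bounds for $\alpha_{\rm l}$, $\gamma$ and the deficit suffice.

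**Theorem 2.** *Under Assumptions 1–3, the conclusions of Theorem 1 hold for the controller (23), with the exponential estimate replaced by $\Psi(t)\le M(1+t)^{-2p}$. Here $M$ depends also on $p$.*

*Proof.* Let $\mu_0=cs_{\rm r}^2/\alpha_{\rm l}\le\frac14$. In scaled variables, (23) is (15) with

$$\sigma=(1+\mu_0t/4)^{-p},\qquad \mu=\mu_0\sigma,\qquad \theta=\frac{\hat\gamma}{16\gamma},\qquad \hat\varepsilon=(1-\sigma)q-y.$$

Since $-\mu^2/4\le\dot\mu\le0$, condition (16) holds.

We keep $\bar u$ as a tool of the proof. The function $\phi=\bar u-q(1-x)$ satisfies

$$|\phi_t-\phi_{xx}|\le\tfrac14\sigma q(1-x),\qquad \phi_x(0,t)=\phi(1,t)=0,\qquad |\phi(x,0)|=q(0)(1-x).$$

Let $\Phi=\sigma q\cos\frac{\pi x}2$. Then $\Phi_t-\Phi_{xx}\ge(\frac{\pi^2}4-\frac5{16})\Phi\ge\frac14\Phi$. Since $1-x\le\cos\frac{\pi x}2$ and $\sigma(0)=1$, comparison gives $|\phi|\le\Phi$. At $x=0$ this means

$$\varepsilon-2\sigma q\le\hat\varepsilon\le\varepsilon.$$

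The right inequality and Lemmas 2 and 4 give global existence and statements 1 and 3. The left inequality and Lemma 5 allow us to apply Lemma 6 with $\rho=M_1e^{-\beta t}+2\sigma$.

Take $t_1=4^{-1/(1-p)}t$. Then $\tau(t)-2\tau(t_1)$ is asymptotic to a positive multiple of $t^{1-p}$, while $\rho(t_1)=O(t^{-p})$. Hence $g=O(t^{-p})$. The estimates of Section 4.3 then give both bounds on $\Psi$. ∎

**Remark 1.** Some parameter must be known exactly. Stretch space by a factor $\kappa$ and replace $(k_i,\alpha_i,\gamma)$ by $(\kappa k_i,\kappa^2\alpha_i,\gamma/\kappa)$. The signals $q_{\rm c}$ and $Y$ do not change, but the interface moves to $\kappa s$.

### 5.2 Sensor noise

Suppose that the sensor reads $Y+n(t)$, where $n$ is continuous and $|n|\le\delta$. In (14), replace $\bar Y-Y$ by $\bar Y-(Y+n)-\delta$.

**Theorem 3.** *Under Assumptions 1–3, the modified closed loop has a unique global solution. Statements 1 and 3 of Theorem 1 and the first estimate in (20) remain true. Both temperatures converge to $T_{\rm m}$ in $L_2$, and*

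$$0\le s_{\rm r}-\lim_{t\to\infty}s(t)\le M\delta^{\,b},\qquad b=\min\Big\{\frac12,\ \frac{\lambda_{\rm s}}{\lambda_{\rm s}+c}\Big\},\qquad\lambda_{\rm s}=\frac{\pi^2\alpha_{\rm s}}{4L^2}.$$

*The constant $M$ is independent of $n$ and $\delta$.*

*Proof.* Denote the scaled noise level again by $\delta$. Then $\varepsilon-2\delta\le\hat\varepsilon\le\varepsilon$, so Lemmas 2 and 4 apply as before. The input is bounded and integrable. By (8)–(10), $u$ and $v$ tend to zero in $L_2$ and $s\to1-g_\infty$, where $g_\infty=\lim g\in[0,1)$.

Suppose that $g_\infty>0$, and apply Lemma 5 with $\beta=\min\{\mu,\lambda\}$. Put

$$t_1=\max\Big\{t_0,\ \frac1\beta\log\frac{6M_1}{g_\infty}\Big\},\qquad q_*=\min\Big\{q(0)e^{-\mu t_1},\ \frac{\theta\mu g_\infty}6\Big\}.$$

Then $q(t_1)\ge q_*$. Assume that $12\delta\le q_*g_\infty$. At any time $t\ge t_1$ with $q=q_*$, we have

$$\frac{\hat\varepsilon}q\ge\Big(\frac23-\frac16-\frac16\Big)g_\infty=\frac{g_\infty}3.$$

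At such a time $\theta\mu\hat\varepsilon/q^2\ge2$, and hence $\dot q>0$. So $q\ge q_*$ for all $t\ge t_1$, which contradicts integrability.

We conclude that $q_*g_\infty<12\delta$. Since $\mu/\beta\ge1$ and $g_\infty<1$, the definition of $q_*$ gives $q_*\ge K^{-1}g_\infty^{\mu/\beta}$ for a constant $K$ independent of the noise. Therefore $g_\infty\le(12K\delta)^{\beta/(\beta+\mu)}$, and this exponent is $b$. ∎

**Remark 2.** With any positive noise level, prior knowledge of a margin in the deficit is necessary. Let $q^0\ge0$ be the locally bounded input that a causal controller produces when its reading is identically zero. If $q^0$ vanishes, the controller never moves a plant that starts at the melting temperature. Otherwise, comparison with the heat equation on the half-line shows that $q^0$ delivers a positive amount of heat, independent of $s_0$, before $Y$ can exceed $\delta$. The noise can hold the reading at zero during this time. Then $E$ passes $E_{\rm r}$ irreversibly if $s_0$ is close enough to $s_{\rm r}$.

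### 5.3 Nonplanar interfaces

Let the material fill a cylinder $(0,L)\times\Sigma$, where $\Sigma$ is a bounded smooth domain of any dimension. The face $x=0$ receives the uniform flux $q_{\rm c}$, and the rest of the boundary is insulated. The enthalpy density $e$ is a locally bounded weak solution of

$$\partial_te=\Delta\big(\alpha_{\rm l}(e-\gamma)_+-\alpha_{\rm s}(-e)_+\big).$$

The material is liquid where $e\ge\gamma$ and solid where $e\le0$. Let $Y$ be measured at any one point of the heated face.

We use the comparison principle for this equation [16]: two weak solutions with the same boundary flux and ordered initial data remain ordered.

**Corollary 1.** *Suppose that the initial enthalpy lies between those of two planar states satisfying Assumption 1, with energies $E^-$ and $E^-+\omega$. Let Assumptions 2 and 3 hold for the lower state, and let $E_{\rm r}+\omega<\gamma L$. Consider any global solution of the closed loop with (13)–(14). For every $\eta>\omega/\gamma$ and all large $t$, the material is liquid in $\{x<s_{\rm r}-\eta\}$ and solid in $\{x>s_{\rm r}+\eta\}$.*

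*Proof.* Drive both planar states with the closed-loop input, and mark the resulting solutions by $\pm$. While they exist, comparison gives $y^-\le y\le y^+$. The signal in (15) thus satisfies $\varepsilon^+\le\hat\varepsilon\le\varepsilon^-$.

Lemma 4, applied to the lower solution, gives $g^->0$. The energy of the upper solution then stays below $E_{\rm r}+\omega<\gamma L$, so both solutions are global. If $g^+$ stays positive, Lemmas 5 and 6 give $g^+\to0$. In every case,

$$\lim g^+\le0\le\lim g^-,\qquad g^--g^+=\omega/E_{\rm r}.$$

By (8)–(10), $s^\pm\to1-\lim g^\pm$. In physical units, both limits lie within $\omega/\gamma$ of $s_{\rm r}$. The conclusion follows from $e^-\le e\le e^+$. ∎

## 6. Conclusion and Future Work

One temperature sensor at the heater suffices to regulate the two-phase Stefan system. The interface converges exponentially, the phase constraints are respected, and no information about the solid is used. The proof rests on two comparison estimates which show that the output error behaves like the product of the flux and the energy deficit.

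The gain restrictions and the decay rate have not been optimized, and the best rate attainable with this sensor remains to be determined. Two further problems are exact regulation under an unknown persistent heat loss, and shaping a multidimensional interface with several heaters and boundary sensors.
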